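\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}\newcommand{\Sy}{\mathcal S}\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathsf I}\newcommand{\PB}{\mathsf{PB}}\newcommand{\M}{\mathsf M}
\newcommand{\hI}{\widehat{\mathsf I}}\newcommand{\hU}{\widehat{\mathsf U}}
\newcommand{\hPB}{\widehat{\mathsf{PB}}}
\newcommand{\ve}{\varepsilon}\newcommand{\tl}{\trianglelefteq}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\Ann}{Ann}

\title{Homological stability for rook algebras and partial Brauer algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
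The rook, partial Brauer and Motzkin algebras involve a parameter $\ve$ that counts floating paths, and their homology is known when $\ve$ is invertible. We settle the question of homological stability for all three families, over every commutative ring and for all parameter values. The rook and partial Brauer algebras are always stable, in the same range as the symmetric groups apart from one exceptional case. The Motzkin algebras are stable if and only if $\ve$ is invertible. We also determine the stable homology of the first two families over every field and every $\Q$-algebra. It is strictly larger than that of the symmetric groups whenever $\ve$ is not invertible.

\medskip\noindent{\it Keywords}: Rook algebras, partial Brauer algebras, Motzkin algebras, homological stability, normal forms, Koszul filtrations.

\noindent MSC: 16E40, 20J06, 20M20, 16S37.
\end{abstract}

\section{Introduction}

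A diagram algebra $A_n$ has a trivial module $\one$, on which permutations act as $1$ and all other diagrams act as $0$. Its \emph{homology} is $H_*(A_n)=\Tor^{A_n}_*(\one,\one)$. A family of such algebras is \emph{homologically stable} if, for each $i$, the map $H_i(A_n)\to H_i(A_{n+1})$ given by adding a strand is an isomorphism for all large $n$. The model is Nakaoka's theorem on the symmetric groups \cite{Nak}. Stability has since been proved for Iwahori--Hecke algebras of type $A$ \cite{Hep}, Temperley--Lieb algebras \cite{BoH,Sro}, Brauer algebras \cite{BHP1} and partition algebras \cite{BHP2,Boy2}. In the last three cases it holds for every value of the parameter, and the stable homology is that of the group of invertible diagrams.

This article is about the three standard families that remain: the \emph{rook algebras} $\I_n$, the \emph{partial Brauer} (or \emph{rook-Brauer}) \emph{algebras} $\PB_n$ \cite{HD,MM}, and the \emph{Motzkin algebras} $\M_n$ \cite{BeH}. They have a parameter $\delta$ for loops and a parameter $\ve$ for paths. Their homology has been studied by Boyde \cite{Boy1}, Graves \cite{Gra}, Fisher and Graves \cite{FG} and Ta \cite{Ta}, and it is completely known when $\ve$ is invertible. Boyde records in the introduction of \cite{Boy1} that his paper began as an attempt to prove stability for rook algebras, and that its methods do not apply to non-invertible $\ve$. To our knowledge, stability for non-invertible $\ve$ has remained open for all three families.

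There is a concrete obstacle. The known proofs rest on a supply of idempotents. But if a product of two diagrams of rank $n-1$ again has rank $n-1$, then it carries a factor of $\ve$. So for non-invertible $\ve$ the singular ideal is not even equal to its own square, and the homology differs from that of the symmetric group already in degree $1$.

Our way past this comes from the work of Dolinka, East and Gray \cite{DEG} on generating sets for ideals of partial Brauer monoids. They use a normal form \cite[Lemma 3.1]{DEG} that separates the hooks of a diagram from a partial permutation. They also show that parity governs generation: rank can always be lowered in steps of two, while a change of parity is controlled by singleton blocks. We use the same two ideas homologically. The ranks $n,n-2,n-4,\ldots$ can be adjoined to $\PB_n$ at little cost, and the normal form then removes all hooks. What remains is a problem about singleton blocks alone, which we solve combinatorially.

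Several other tools are borrowed. Using factorisations of diagrams to obtain projective modules is in the spirit of the triangular categories of Sam and Snowden \cite{SS}, and the Temperley--Lieb category plays a related role in \cite{BBRS}. Our comparison of an algebra with one of its corners is a standard argument; compare \cite{APT}. The proof of Proposition \ref{prop:koszul} adapts the Koszul filtrations of \cite{CTV,HHR}, and the complexes it treats generalise the Segre squares of Boolean lattices \cite{BW}.

The plan is as follows. Section \ref{sec:prelim} contains definitions and the results we quote. In Section \ref{sec:rook} we decompose the homology of $\I_n$ in all degrees, compute it when $\ve=0$, and show that $H_i(\I_n)\to H_i(\I_{n+1})$ is an isomorphism for $n\geq2i$ (Theorem \ref{thm:rook}). In Section \ref{sec:PB} we prove the same range for $\PB_n$, except when $(n,i)=(2,1)$, and compute $H_i(\PB_n)$ for $i\leq n-2$, and for all $i$ if $n$ is odd (Theorem \ref{thm:PB}). These ranges are optimal. Section \ref{sec:M} shows that if $\ve$ is not invertible, then the Motzkin algebras fail to stabilise in every positive degree (Theorem \ref{thm:M}). Section \ref{sec:values} gives explicit formulae in characteristic zero. We do not determine the whole homology of $\M_n$, or that of $\PB_n$ in degrees $\geq n-1$ when $n$ is even and $\delta,\ve$ generate a proper ideal.

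Throughout, $R$ is a commutative ring with identity and $\delta,\ve\in R$. We put $\N=\{0,1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$, and we denote the symmetric group by $\Sy_n$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Diagram algebras}

For $a,b\in\N$, an \emph{$(a,b)$-diagram} is a partition of an upper row $[a]$ and a lower row $[b]'$ into blocks of size at most $2$. A block of size $2$ is an \emph{upper hook}, a \emph{lower hook} or a \emph{transversal}, according as it lies in the upper row, lies in the lower row or meets both. The \emph{rank} is the number of transversals. Placing an $(a,b)$-diagram $\alpha$ above a $(b,c)$-diagram $\beta$ gives an $(a,c)$-diagram $\alpha\beta$, together with $l$ loops and $p$ paths confined to the middle row. An isolated middle vertex counts as a path. We put
\[
\alpha\star\beta=\delta^l\ve^p\,\alpha\beta .
\]
This product is associative, and reflection $\alpha\mapsto\alpha^*$ reverses it. The identity $(a,a)$-diagram is written $1_a$.

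The algebra $\PB_n$ is the free $R$-module on the $(n,n)$-diagrams, with product $\star$. Its subalgebras $\I_n$ and $\M_n$ are spanned by the diagrams without hooks and by the planar diagrams, respectively.

We also need larger algebras. Let $\hPB_n$ have as its basis all $(a,b)$-diagrams with $a,b\in\{n,n-2,n-4,\ldots\}\cap\N$, where non-composable diagrams have product $0$. Then $\PB_n=1_n\hPB_n1_n$. Let
\[
\hI_n\subseteq\hU_n\subseteq\hPB_n
\]
be the spans of the diagrams with no hooks and with no lower hooks, respectively. These are subalgebras, since $\alpha\beta$ can have a lower hook only if $\alpha$ or $\beta$ does, and similarly for upper hooks.

\subsection{Homology}

Let $A$ be any of the above algebras. The diagrams outside $\Sy_n$ span an ideal. So there is a left and right module $\one=R$ on which diagrams from $\Sy_n$ act as $1$ and all others act as $0$.

A \emph{chain} is a sequence $(\alpha_1|\cdots|\alpha_k)$ of diagrams from $A$, where $\alpha_i$ is an $(a_{i-1},a_i)$-diagram and $a_0=n$. For a left module $W$, the groups $\Tor^A_*(\one,W)$ are computed by the \emph{bar complex} $B(A;W)$. In degree $k$ this is the direct sum of the modules $(\alpha_1|\cdots|\alpha_k)\otimes1_{a_k}W$. The differential is $\sum_{i=0}^k(-1)^id_i$, where:
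\begin{itemize}
\item $d_0$ deletes $\alpha_1$ if $\alpha_1\in\Sy_n$, and is zero otherwise;
\item $d_i$ replaces $\alpha_i|\alpha_{i+1}$ by $\alpha_i\star\alpha_{i+1}$, for $0<i<k$;
\item $d_k$ deletes $\alpha_k$ and applies it to the element of $W$.
\end{itemize}
We write $B(A)=B(A;\one)$, and $H_*(A)$ for its homology. Adding a transversal at the right of every diagram defines the \emph{stabilisation} map on these complexes. It commutes with the maps induced by the inclusions among our algebras.

We use two standard facts without comment; see \cite{Wei}. A bounded below complex of projectives with no homology below degree $c$ is homotopy equivalent to one concentrated in degrees $\geq c$. A map between complexes with exhaustive filtrations indexed by $\N$ is a quasi-isomorphism if it is one on each graded piece.

\begin{thm}[Nakaoka \cite{Nak}]\label{thm:nak}
The map $H_i(\Sy_r;\Z)\to H_i(\Sy_{r+1};\Z)$ is always split injective, and it is an isomorphism if $r\geq2i$.
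\end{thm}

\begin{thm}[\cite{Boy1,FG,Ta}]\label{thm:inv}
If $\ve$ is invertible, then $H_*(\I_n)\cong H_*(\PB_n)\cong H_*(\Sy_n;R)$, and $H_i(\M_n)=0$ for $i>0$.
\end{thm}

\section{The rook algebra}\label{sec:rook}

In this section we treat $\I_n$ and $\hI_n$ together, as the second is needed for the partial Brauer algebra. We fix one of the two choices
\[
A_n=\I_n,\quad \Theta=\{0\}\qquad\text{or}\qquad A_n=\hI_n,\quad\Theta=2\N .
\]
In both cases, the row lengths allowed in $A_n$ are the $a\in\N$ with $n-a\in\Theta$. We first study a finite combinatorial model that does not involve $n$, and then compare it with the bar complex.

Let $j,j',u\in\N$ with $j-j'\in\Theta$. Let $E$ be a set of \emph{events}, consisting of $j+u$ \emph{ends} and $j'+u$ \emph{starts}. Among these are $u$ disjoint \emph{linked pairs}, each consisting of a start and an end. Put
\[
m=|E|/2=(j+j')/2+u .
\]
For $x\subseteq E$, let $h(x)$ be the number of ends in $x$ minus the number of starts in $x$. We call $x$ a \emph{state} if $h(x)\in\Theta$ and $x$ contains the start of every linked pair whose end it contains. So $\emptyset$ and $E$ are states, and every state has even size.

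An event outside a state $x$ is \emph{available} at $x$, unless it is an end linked to a start outside $x$. For states $x\subseteq y$, we write $x\tl y$ if every event in $y\setminus x$ is available at $x$. Equivalently, $y\setminus x$ contains no linked pair.

Let $\K=\K(j,j',u)$ be the complex of free abelian groups whose basis in degree $k$ consists of the sequences of states
\[
\emptyset=x_0\tl x_1\tl\cdots\tl x_k=E .
\]
The face $d_i$ deletes $x_i$, and is zero if the result is not a sequence of this form.

This is a bar complex. Let $\Lambda$ be the $\Z$-algebra with basis the pairs $(x,y)$ with $x\tl y$. Here $(x,y)(y,w)=(x,w)$ if $x\tl w$, and all other products are zero. Let $\Z_x$ be the module $\Z$ on which $(x,x)$ acts as $1$ and the other basis elements act as $0$. Then $\K$ computes $\Tor^\Lambda_*(\Z_\emptyset,\Z_E)$.

Call a set $D$ of events \emph{legal} at $x$ if its members are available at $x$ and $h(x)+h(D)\in\Theta$. The projective module $P_x=(x,x)\Lambda$ has basis the pairs $(x,x\cup D)$ with $D$ legal, and we identify such a pair with $D$. A \emph{move} is a legal set of size $2$. Any available start and available end form a move.

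For a set $Z$ of moves at $x$, let $J(x,Z)$ be the span of the legal sets that contain a member of $Z$. This is the submodule of $P_x$ generated by $Z$, because if a legal set $D$ contains a move $z$, then $D\setminus z$ is legal at $x\cup z$. We call $Z$ \emph{good} if
\[
\{s,s'\}\in Z\quad\Rightarrow\quad\{s,e\}\in Z\ \text{ or }\ \{s',e\}\in Z
\]
for all starts $s,s'$ and every end $e$ available at $x$. The set of all moves at $x$ is good.

\begin{lemma}\label{lem:colon}
Let $x$ be a state.
\begin{enumerate}
\item[(i)] If $D$ is legal at $x$, then each event of $D$ belongs to a move contained in $D$.
\item[(ii)] Let $Z$ be a good set of moves at $x$, let $z\notin Z$ be a move at $x$, and put $x'=x\cup z$. Then there is a good set $Z'$ of moves at $x'$ and an exact sequence
\[
0\to P_{x'}/J(x',Z')\to P_x/J(x,Z)\to P_x/J(x,Z\cup\{z\})\to0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
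(i) If $D$ contains events of both kinds, pair the given event with one of the other kind. Otherwise $\Theta=2\N$ and $|D|$ is even. For any $2$-subset $z$ of $D$, the even number $h(x)+h(z)$ lies between $h(x)$ and $h(x)+h(D)$, so $z$ is a move.

(ii) Left multiplication by $(x,x')$ gives a map $P_{x'}\to P_x/J(x,Z)$ with image $J(x,Z\cup\{z\})/J(x,Z)$. Let $N$ be its kernel. A basis element $D$ is sent to the class of $z\cup D$ if all its events are available at $x$, and to $0$ otherwise.

Call an event $w$ available at $x'$ \emph{marked} if it is not available at $x$, or if $\{w,w'\}\in Z$ for some $w'\in z$. Since $z\notin Z$, the kernel $N$ is spanned by those $D$ that contain a marked event or a member of $Z$. Let $Z'$ be the set of moves at $x'$ that lie in $N$. Then $J(x',Z')\subseteq N$.

Conversely, let $D$ be a basis element in $N$. If $D$ contains a marked event, then it contains a member of $Z'$, by (i). Suppose then that $D$ has no marked event, so that it contains some $z_0\in Z$. If $z_0$ is a move at $x'$, then $z_0\in Z'$. The only other possibility is that $z_0=\{s,s'\}$ consists of two starts and $h(x')=0$. In that case $h(D)\geq0$, so $D$ contains an end $e$. As $e$ is unmarked, it is available at $x$. So one of $\{s,e\}$ and $\{s',e\}$ belongs to $Z$, and hence to $Z'$. This proves that $N=J(x',Z')$.

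Finally, let $\{s,s'\}\in Z'$ consist of two starts, and let $e$ be an end available at $x'$. If any of $s,s',e$ is marked, then one of $\{s,e\}$ and $\{s',e\}$ lies in $Z'$. If none is marked, then $\{s,s'\}\in Z$ and $e$ is available at $x$, and the same conclusion follows because $Z$ is good. So $Z'$ is good.
\end{proof}

\begin{prop}\label{prop:koszul}
The homology of $\K(j,j',u)$ is concentrated in degree $m$, where it is a free abelian group $K_{j,j',u}$ of finite rank.
\end{prop}

\begin{proof}
We claim that for every state $x$ and every good set $Z$ of moves at $x$, the graded group $\Tor^\Lambda_*(P_x/J(x,Z),\Z_E)$ is free abelian and concentrated in degree $c=|E\setminus x|/2$. We use induction on $c$, and then on $|Z|$.

If the set of moves is empty, the module is $P_x$, and $P_x\otimes_\Lambda\Z_E$ is $\Z$ when $x=E$ and $0$ otherwise. A non-empty good set can be written as $Z\cup\{z\}$ with $Z$ good and $z\notin Z$: take $z$ to be a pair of starts if the set contains one, and arbitrary otherwise. In the sequence of Lemma \ref{lem:colon}(ii), the $\Tor$ groups of the first two terms are then free and concentrated in degrees $c-1$ and $c$, respectively. By the long exact sequence, those of the third term are free and concentrated in degree $c$.

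By Lemma \ref{lem:colon}(i), we have $\Z_\emptyset=P_\emptyset/J(\emptyset,Z)$, where $Z$ is the set of all moves at $\emptyset$. The result follows.
\end{proof}

The group $\Sy_j\times\Sy_{j'}\times\Sy_u$ acts on $K_{j,j',u}$ by permuting the unlinked ends, the unlinked starts and the linked pairs.

We now return to diagrams. Stack the diagrams of a chain $(\alpha_1|\cdots|\alpha_k)$ from $A_n$ to form a graph with rows $0,\ldots,k$, and call its components \emph{strands}. As there are no hooks, a strand has one vertex in each of an interval of rows. It is a \emph{through strand} if it meets rows $0$ and $k$, an \emph{upper tail} if it meets row $0$ but not row $k$, a \emph{lower tail} if it meets row $k$ but not row $0$, and \emph{floating} otherwise.

For $0<i<k$, the face $d_i$ deletes row $i$, and multiplies by $\ve$ once for each strand that lies entirely in that row. Hence the differential of $B(A_n)$ preserves the number of through strands and does not increase the number of floating strands. If we filter $B(A_n)$ by the number of floating strands, the associated graded complex is the one obtained by putting $\ve=0$.

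Suppose for now that $\ve=0$, and let $b$ be an allowed row length. A non-zero product of diagrams from $A_n$ has a singleton whenever one of the factors does. So any $R\Sy_b$-module $W$ becomes an $A_n$-module on which the diagrams outside $\Sy_b$ act as $0$.

Consider the chains whose last row has length $b$, and which have $r$ through strands and $u$ floating strands. They have $j=n-r$ upper tails and $j'=b-r$ lower tails. A \emph{labelling} of such a chain is a numbering of the strands of each of the four kinds. Let $L_n(r,u)$ be the complex with $R$-basis the labelled chains and with the faces described above. The last face deletes $\alpha_k$ if $\alpha_k\in\Sy_b$, and is zero otherwise. The group
\[
\Gamma=\Sy_r\times\Sy_j\times\Sy_{j'}\times\Sy_u
\]
acts freely on labelled chains, so $L_n(r,u)$ is a complex of free right $R\Gamma$-modules.

\begin{lemma}\label{lem:forget}
There is a $\Gamma$-equivariant quasi-isomorphism $L_n(r,u)\to\K(j,j',u)\otimes R$, where $\Sy_r$ acts trivially on the target. These maps are compatible with erasing through strands.
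\end{lemma}

\begin{proof}
Give each upper tail an end, each lower tail a start, and each floating strand a linked start and end. The labelling identifies these events with $E$. Call a strand \emph{alive} at $x\subseteq E$ if its start (if it has one) is in $x$ and its end (if it has one) is not. Exactly $n-h(x)$ strands are alive at a state $x$.

Given a labelled chain, let $x_i$ consist of the starts of strands that meet some row $\leq i$, and the ends of strands that meet no row $\geq i$. The vertices of row $i$ correspond to the strands alive at $x_i$, so $x_i$ is a state. Every floating strand meets some row, so $x_{i-1}\tl x_i$. In this way, labelled chains correspond bijectively to sequences $\emptyset=x_0\tl\cdots\tl x_k=E$ together with, for each $i$, a total order on the strands alive at $x_i$. The face $d_i$ deletes $x_i$ and its order, and it vanishes exactly when it does in $\K$.

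The required map forgets the orders. Regard $\Lambda\otimes R$ as a linear category whose objects are the states, and replace each state by isomorphic copies, one for each order. Then $L_n(r,u)$ is the bar complex of this new category, with coefficients pulled back from $\Z_\emptyset\otimes R$ and $\Z_E\otimes R$. Forgetting the orders is an equivalence of categories, so it induces an isomorphism on $\Tor$. The sequence $(x_i)$ does not depend on the through strands, which gives the remaining assertions.
\end{proof}

\begin{prop}\label{prop:zero}
If $\ve=0$ and $W$ is an $R\Sy_b$-module, then in the above notation
\[
\Tor^{A_n}_i(\one,W)\cong\bigoplus_{r=0}^b\ \bigoplus_{u\geq0}H_{i-m}(\Gamma;K_{j,j',u}\otimes W),
\]
where $\Gamma$ acts on $W$ through $\Sy_r\times\Sy_{j'}\leq\Sy_b$. In particular, this group is zero if $i<(n-b)/2$.
\end{prop}

\begin{proof}
Number the through strands of a labelled chain by $1,\ldots,r$ and its lower tails by $r+1,\ldots,b$, following the labelling. Let $\theta\in\Sy_b$ send each vertex of the last row to the number of its strand. Deleting a final permutation $\alpha_k$ changes $\theta$ to $\alpha_k\theta$. So forgetting the labelling, and replacing $w\in W$ by $\theta w$, defines an isomorphism of complexes
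\[
\bigoplus_{r,u}L_n(r,u)\otimes_{R\Gamma}W\to B(A_n;W).
\]
By Proposition \ref{prop:koszul} and Lemma \ref{lem:forget}, $L_n(r,u)$ is a complex of free $R\Gamma$-modules whose only homology is the $R$-free module $K_{j,j',u}\otimes R$ in degree $m$. This gives the formula. For the last assertion, note that $m\geq(j-j')/2=(n-b)/2$.
\end{proof}

Now let $\ve$ be arbitrary. Write $F_j$ for the direct summand of $B(A_j)$ spanned by the chains with no through strands. Write $C_*(\Sy_r)$ for the integral bar complex of $\Sy_r$.

\begin{prop}\label{prop:split}
The complex $F_j$ has no homology below degree $j$. There is a zigzag of quasi-isomorphisms
\[
B(A_n)\simeq\bigoplus_{j=0}^nF_j\otimes C_*(\Sy_{n-j}),
\]
under which stabilisation corresponds to the inclusions $\Sy_{n-j}\to\Sy_{n+1-j}$.
\end{prop}

\begin{proof}
Put $\Gamma'=\Sy_j\times\Sy_j\times\Sy_u$, and take the last row to have the same length as the first. Filter $F_j$ by the number of floating strands. The $u$th graded piece is the complex of $\Gamma'$-coinvariants of $L_j(0,u)$, which has no homology below degree $j+u$. This proves the first assertion.

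Let $r=n-j$, and let $B^{(r)}$ be the summand of $B(A_n)$ spanned by the chains with $r$ through strands. Numbering only the through strands gives a complex $L^{(r)}$ of free $R\Sy_r$-modules whose coinvariants are $B^{(r)}$. Erasing the through strands gives an $\Sy_r$-invariant chain map $\phi:L^{(r)}\to F_j$, which respects the filtrations.

On the $u$th graded piece, $\phi$ is obtained from the erasing map $L_n(r,u)\to L_j(0,u)$ by taking $\Gamma'$-coinvariants. By Lemma \ref{lem:forget}, the erasing map is a quasi-isomorphism of complexes of free $R\Gamma'$-modules. So $\phi$ is a quasi-isomorphism on each graded piece, and hence is a quasi-isomorphism.

If $T_r$ denotes the bar resolution of $\Z$ over $\Z\Sy_r$, we obtain quasi-isomorphisms
\[
B^{(r)}\longleftarrow L^{(r)}\otimes_{\Z\Sy_r}T_r\longrightarrow F_j\otimes C_*(\Sy_r).
\]
Both commute with stabilisation, when the new strand is numbered $r+1$.
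\end{proof}

\begin{thm}\label{thm:rook}
Let $A_n$ be $\I_n$ or $\hI_n$, with $R$ and $\ve$ arbitrary.
\begin{enumerate}
\item[(i)] The map $H_i(A_n)\to H_i(A_{n+1})$ is always split injective, and it is an isomorphism if $n\geq2i$.
\item[(ii)] If $\ve=0$, then for all $n$ and $i$,
\[
H_i(A_n)\cong\bigoplus_{j=0}^n\ \bigoplus_{u\geq0}H_{i-j-u}\big(\Sy_{n-j}\times\Sy_j\times\Sy_j\times\Sy_u;\ K_{j,j,u}\otimes R\big).
\]
\item[(iii)] If $n\geq1$ and $i$ is odd, then $H_i(\Sy_n;R)\oplus R/\ve R$ is a direct summand of $H_i(A_n)$. For $i=1$ it is the whole of $H_1(A_n)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) A map on homology between complexes of free abelian groups is induced by a chain map. So Theorem \ref{thm:nak} shows that $C_*(\Sy_r)\to C_*(\Sy_{r+1})$ is split injective up to homotopy, and that its cone has no homology in degrees $\leq r/2$. By Proposition \ref{prop:split}, stabilisation is split injective. Its cokernel is the homology of the sum of $F_{n+1}$ and the complexes
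\[
F_j\otimes\operatorname{cone}\big(C_*(\Sy_{n-j})\to C_*(\Sy_{n+1-j})\big)\qquad\text{for $0\leq j\leq n$.}
\]
The first has no homology in degrees $\leq n$. The others have none in degrees $\leq j+(n-j)/2$, and this bound is at least $n/2$.

(ii) This is Proposition \ref{prop:zero} with $W=\one$.

(iii) The term $j=0$ of Proposition \ref{prop:split} gives $H_*(\Sy_n;R)$, and the term $j=1$ has $F_1$ as a summand. Now $A_1=R[p]/(p^2-\ve p)$, and $H_i(F_1)=H_i(A_1)$ for $i>0$. Multiplication by $p$ and by $p-\ve$, alternately, gives a free resolution of $\one$ over $A_1$. It shows that $H_i(A_1)=R/\ve R$ for odd $i$. In degree $1$ the term $j=1$ contributes only $H_1(F_1)$, and the terms with $j\geq2$ contribute nothing.
\end{proof}

\section{The partial Brauer algebra}\label{sec:PB}

We now show that $\PB_n$ and $\hI_n$ have the same homology in a range of degrees. The comparison has two steps, given by the inclusions
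\[
\hI_n\subseteq\hPB_n\supseteq\PB_n .
\]
The first step uses the normal form, and the second uses parity.

Call a $(c,b)$-diagram \emph{standard} if it has $c$ transversals, these preserve order, and its remaining blocks are lower hooks. The next lemma is a version of \cite[Lemma 3.1]{DEG}. The difference is that we discard the vertices of a hook once it has been split off, so that no floating components arise.

\begin{lemma}\label{lem:normal}
Every diagram in $\hPB_n$ is uniquely of the form $\pi\star\rho$, where $\pi$ is a diagram in $\hU_n$ and $\rho$ is standard. Every diagram in $\hU_n$ is uniquely of the form $\rho^*\star\gamma$, where $\rho$ is standard and $\gamma$ is a diagram in $\hI_n$. Consequently,
\[
\hPB_n\cong\bigoplus_\rho\hU_n1_{c(\rho)}\qquad\text{and}\qquad\hU_n\cong\bigoplus_\rho1_{c(\rho)}\hI_n
\]
as a left $\hU_n$-module and a right $\hI_n$-module, respectively. Here $\rho$ runs over the standard diagrams in $\hPB_n$, and $c(\rho)$ is the rank of $\rho$.
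\end{lemma}

\begin{proof}
Given $\alpha$, let $\rho$ be the standard diagram with the same lower row and lower hooks as $\alpha$. Let $\pi$ be obtained from $\alpha$ by removing the vertices of those hooks and renumbering in order. These choices are forced, and they give $\pi\star\rho=\alpha$. An even number of vertices was removed, so $c(\rho)$ is an allowed row length. The second factorisation is obtained in the same way from the upper hooks.
\end{proof}

\begin{prop}\label{prop:hooks}
For every left $\hPB_n$-module $V$ and every left $\hI_n$-module $W$,
\[
\Tor^{\hU_n}_*(\one,V)\cong\Tor^{\hPB_n}_*(\one,V)\qquad\text{and}\qquad\Tor^{\hI_n}_*(\one,W)\cong\Tor^{\hU_n}_*(\one,\hU_n\otimes_{\hI_n}W).
\]
The inclusion $\hI_n\subseteq\hPB_n$ induces an isomorphism $H_*(\hI_n)\to H_*(\hPB_n)$.
\end{prop}

\begin{proof}
Both modules in Lemma \ref{lem:normal} are projective. The only standard diagram in $\hPB_n$ of rank $n$ is $1_n$, and $1_c$ annihilates $\one$ for $c<n$. So the natural maps
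\[
\one\otimes_{\hU_n}\hPB_n\to\one\qquad\text{and}\qquad\hU_n\otimes_{\hI_n}\one\to\one
\]
are isomorphisms. The displayed formulae now follow from flat base change, and the last assertion is the case $V=W=\one$.
\end{proof}

For the second step we must understand the modules that are lost on passing from $\hPB_n$ to $\PB_n$.

\begin{lemma}\label{lem:lost}
Let $n\geq1$, and let $V$ be a left $\hPB_n$-module with $1_nV=0$. If $n$ is odd or $\delta R+\ve R=R$, then $V=0$. In all cases, $\Tor_i^{\hPB_n}(\one,V)=0$ for $i<n/2$.
\end{lemma}

\begin{proof}
Let $1\leq a\leq n-2$. Let $\mu$ be the standard $(a,a+2)$-diagram with hook $\{(a+1)',(a+2)'\}$. Let $\nu$ be the $(a+2,a)$-diagram with blocks $\{a,a+1\}$, $\{a+2,a'\}$ and $\{i,i'\}$ for $i<a$. Then $\mu\star1_{a+2}\star\nu=1_a$. Hence $1_aV=0$ for every allowed $a\geq1$, and $V=0$ if $n$ is odd.

Suppose $n$ is even, so that $V=1_0V$. Both $\delta1_0$ and $\ve1_0$ are products of a $(0,2)$-diagram and a $(2,0)$-diagram, so $\delta V=\ve V=0$. This proves the first assertion. It also shows that the complex $B(\hPB_n;V)$ is unchanged if we replace $R$ by $R/(\delta R+\ve R)$. So we may assume that $\delta=\ve=0$. By Proposition \ref{prop:hooks}, we may work over $\hU_n$.

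We resolve $V$ by a Koszul complex of hooks. For $0\leq k\leq n/2$ and each allowed $a$, let $1_aN_k$ be a direct sum of copies of $V$, one for each perfect matching of $[a]$ with $k$ distinguished pairs. The distinguished pairs are ordered, and reordering them multiplies by the sign of the permutation. A diagram from $\hU_n$ acts on $N_k$ as $0$ if it has a singleton. Otherwise it pulls the matching back along its transversals, and adds its upper hooks as undistinguished pairs.

Let $N_k\to N_{k-1}$ be the alternating sum of the ways of making one pair undistinguished. This commutes with the action. For $a>0$, the complex $1_aN_*$ is a direct sum, over matchings, of augmented chain complexes of non-empty simplices with coefficients in $V$. It is therefore exact. For $a=0$ it is $V$ in degree $0$. So $N_*$ is a resolution of $V$.

Put $W_k=1_{2k}N_k$. This is an $R\Sy_{2k}$-module, which we regard as an $\hI_n$-module as in Section \ref{sec:rook}. By Lemma \ref{lem:normal}, the natural map $\hU_n\otimes_{\hI_n}W_k\to N_k$ is an isomorphism: the standard diagram records the undistinguished pairs. Propositions \ref{prop:hooks} and \ref{prop:zero} now give
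\[
\Tor_q^{\hU_n}(\one,N_k)\cong\Tor_q^{\hI_n}(\one,W_k)=0\qquad\text{for $q+k<n/2$.}
\]
The result follows from the spectral sequence of the resolution $N_*$.
\end{proof}

\begin{prop}\label{prop:corner}
The inclusion $\PB_n\subseteq\hPB_n$ induces an isomorphism on $H_i$ for $i\leq n-2$. It does so for all $i$ if $n$ is odd or $\delta R+\ve R=R$.
\end{prop}

\begin{proof}
We may assume that $n\geq1$. Write $A=\hPB_n$ and $f=1_n$. Let $P$ be the bar resolution of $A$ as a bimodule, so that
\[
P_k=\bigoplus_{a_0,\ldots,a_k}A1_{a_0}\otimes1_{a_0}A1_{a_1}\otimes\cdots\otimes1_{a_{k-1}}A1_{a_k}\otimes1_{a_k}A .
\]
The summands with every $a_i=n$ form a subcomplex $P'$. The quotient $Q=P/P'$ is a complex of bimodules that are projective on each side, and
\[
\one\otimes_AQ\otimes_A\one=B(\hPB_n)/B(\PB_n).
\]
The complex $fP'$ is the bar resolution of $fA$ over $fAf$, and $fP$ also resolves $fA$. So $fQ$ is acyclic, and likewise so is $Qf$.

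Put $Y=\one\otimes_AQ$, which is a complex of projective right $A$-modules. We have $fH_q(Q)=0$ for all $q$. So Lemma \ref{lem:lost} and the spectral sequence
\[
\Tor^A_p(\one,H_q(Q))\Rightarrow H_{p+q}(Y)
\]
show that $H_q(Y)=0$ for $q<n/2$. They also show that $Y$ is acyclic if $n$ is odd or $\delta R+\ve R=R$.

Next, $Qf$ is a bounded below acyclic complex of projective left modules, so $Yf=\one\otimes_AQf$ is acyclic. Thus $H_q(Y)f=0$ for all $q$. Lemma \ref{lem:lost} holds for right modules as well, by reflection. So in the spectral sequence
\[
\Tor^A_p(H_q(Y),\one)\Rightarrow H_{p+q}(Y\otimes_A\one),
\]
every non-zero term has $p\geq n/2$ and $q\geq n/2$. Hence $B(\hPB_n)/B(\PB_n)$ has no homology below degree $n$, and it is acyclic if $Y$ is. The long exact sequence completes the proof.
\end{proof}

\begin{thm}\label{thm:PB}
Let $R$, $\delta$ and $\ve$ be arbitrary.
\begin{enumerate}
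\item[(i)] We have $H_i(\PB_n)\cong H_i(\hI_n)$ for $i\leq n-2$, and for all $i$ if $n$ is odd or $\delta R+\ve R=R$. In these cases $H_i(\PB_n)$ is independent of $\delta$, and it is described by Proposition \ref{prop:split} and Theorem \ref{thm:rook} with $\Theta=2\N$.
\item[(ii)] The map $H_i(\PB_n)\to H_i(\PB_{n+1})$ is an isomorphism if $n\geq2i$ and $(n,i)\neq(2,1)$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) follows from Propositions \ref{prop:hooks} and \ref{prop:corner}, and its isomorphisms commute with stabilisation.

Part (ii) is clear for $i=0$, so let $i\geq1$. The hypotheses then give $i\leq n-2$. So (i) applies to both $n$ and $n+1$, and the result follows from Theorem \ref{thm:rook}(i).
\end{proof}

Over a field, $\ve$ is either zero or invertible. So Theorems \ref{thm:inv}, \ref{thm:rook} and \ref{thm:PB} determine the stable homology of the rook and partial Brauer algebras over every field.

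\begin{rem}
The range $n\geq2i$ cannot be improved. The homology of $\Sy_n$ is a summand of that of $\I_n$ and $\PB_n$, compatibly with stabilisation. And $H_i(\Sy_{2i-1};\mathbb F_2)\to H_i(\Sy_{2i};\mathbb F_2)$ is not surjective for any $i\geq1$; see \cite{Nak2}.

The exception in Theorem \ref{thm:PB}(ii) is also necessary. Take $\delta=\ve=0$, and let $\tau$ be the $(2,2)$-diagram with two hooks. Any factorisation of $\tau$ into two non-permutations has a floating component, so the coefficient of $\tau$ defines a derivation $\PB_2\to\one$. Thus $(\tau)$ is non-zero in $H_1(\PB_2)$. After stabilisation $\tau$ becomes $\tau_1=(\tau_1\tau_2)\star\tau_1$, where $\tau_i$ has hooks $\{i,i+1\}$ and $\{i',(i+1)'\}$ and one transversal. So the class vanishes in $H_1(\PB_3)$.
\end{rem}

\section{The Motzkin algebra}\label{sec:M}

In the planar case there are no non-trivial permutations to identify the possible positions of a singleton. This destroys stability, and the failure can already be seen in rank $n-1$.

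\begin{thm}\label{thm:M}
The Motzkin algebras are homologically stable if and only if $\ve$ is invertible. If $\ve$ is not invertible, then $H_i(\M_{n-1})\to H_i(\M_n)$ fails to be surjective for every $i\geq1$ and $n\geq2$.
\end{thm}

\begin{proof}
The invertible case is contained in Theorem \ref{thm:inv}, so suppose $R/\ve R\neq0$. The normalised bar complex of $\M_n$ has as its basis the chains of non-identity diagrams, and its outer faces vanish. So it splits as a direct sum according to the diagram $\alpha_1\cdots\alpha_k$.

The planar diagrams of rank $n-1$ are the $\gamma_{ab}$ for $a,b\in[n]$, where $\gamma_{ab}$ has singletons $\{a\}$ and $\{b'\}$. Let $X$ be the summand corresponding to $\gamma_{nn}$. The image of stabilisation lies in the other summands, so it suffices to show that $H_i(X)\neq0$.

We have $\gamma_{ab}\star\gamma_{bc}=\ve\gamma_{ac}$, and every other product of two such diagrams has smaller rank. So the basis of $X$ in degree $k\geq1$ consists of the chains
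\[
(\gamma_{na_1}|\gamma_{a_1a_2}|\cdots|\gamma_{a_{k-1}n}).
\]
These correspond to the words of length $k-1$ over $[n]$. The differential is $\ve\partial$, where $\partial$ is the alternating sum of the deletions of one letter. Over $\Z$ the differential $\partial$ is exact, since prefixing a fixed letter gives a contraction up to sign.

It follows that $X$ is a direct sum of complexes $R\xrightarrow{\ve}R$. The number of these with target in degree $i$ is
\[
n^{i-1}-n^{i-2}+\cdots\pm1>0 .
\]
So $R/\ve R$ is a summand of $H_i(X)$.
\end{proof}

\section{Calculated values}\label{sec:values}

We finish by making the stable homology explicit in characteristic zero. Take $\Theta=\{0\}$ for the rook algebras and $\Theta=2\N$ for the partial Brauer algebras. For $i,k\geq1$, let $c(i,k)$ be the number of triples $(e,s,N)$ such that:
\begin{itemize}
\item $e,s\in\N^k$ each have sum $i$, and $(e_a,s_a)\neq(0,0)$ for all $a\in[k]$;
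\item $(e_1-s_1)+\cdots+(e_a-s_a)\in\Theta$ for all $a\in[k]$;
\item $N$ is a strictly upper triangular $k\times k$ matrix over $\N$, whose $a$th row sum is at most $s_a$ and whose $a$th column sum is at most $e_a$, for all $a\in[k]$.
\end{itemize}
Put $z_0=0$, and for $i\geq1$ put
\[
b_i=\sum_{k=1}^i(-1)^{i-k}c(i,k)\qquad\text{and}\qquad z_i=b_i-z_{i-1}.
\]

\begin{thm}
Let $R$ be a $\Q$-algebra, with $\delta$ and $\ve$ arbitrary. If $i\geq1$ and $n\geq i+2$, then the $i$th homology of $\I_n$ or $\PB_n$ is
\[
(R/\ve R)^{z_i}\oplus\Ann_R(\ve)^{z_{i-1}},
\]
for the corresponding choice of $\Theta$. In particular, it is free of rank $b_i$ when $\ve=0$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:split} and Theorem \ref{thm:PB}(i), the group in question is $\bigoplus_{j\geq1}H_i(F_j)$. Let $\overline K_{j,u}$ be the space of coinvariants of $K_{j,j,u}\otimes\Q$.

We first show that $\sum_{j+u=i}\dim\overline K_{j,u}=b_i$. The normalised form of $\K(j,j,u)$ has as its basis the strictly increasing sequences of states. The orbit of such a sequence is determined by the numbers $e_a$ and $s_a$ of ends and starts in $x_a\setminus x_{a-1}$, together with the number $N_{aa'}$ of linked pairs that start at step $a$ and end at step $a'$. So the complexes with $j+u=i$ have $c(i,k)$ orbits in degree $k$ altogether. The formula follows from Proposition \ref{prop:koszul} by taking Euler characteristics. The term $j=0$ is zero, since no end is then available at $\emptyset$.

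Now filter $F_j$ by the number $u$ of floating strands. The $u$th graded piece has homology $\overline K_{j,u}\otimes R$, concentrated in degree $j+u$. So $H_*(F_j)$ is the homology of the first page of the spectral sequence. The differential on this page comes from the faces that remove exactly one floating strand. It therefore has the form $\ve\partial$, where $\partial$ is defined over $\Q$.

Take $R=\Q$ and $\ve=1$. Theorems \ref{thm:inv} and \ref{thm:PB}(i) then show that $F_j$ is acyclic for $j\geq1$. So $\partial$ is exact on $\bigoplus_{j\geq1}\bigoplus_u\overline K_{j,u}$, which has dimension $b_i$ in degree $i\geq1$. This complex is therefore a direct sum of complexes $\Q\xrightarrow{1}\Q$, of which $z_i$ have target in degree $i$. Over $R$ each becomes $R\xrightarrow{\ve}R$, and the result follows.
\end{proof}

\begin{table}[h]
\centering
\begin{tabular}{|c|lrr|lrr|}
\hline
&\multicolumn{3}{c|}{$\I_n$}&\multicolumn{3}{c|}{$\PB_n$}\\
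$i$&$c(i,1),\ldots,c(i,i)$&$b_i$&$z_i$&$c(i,1),\ldots,c(i,i)$&$b_i$&$z_i$\\
\hline
1&1&1&1&1&1&1\\
2&1, 2&1&0&1, 3&2&1\\
3&1, 4, 5&2&2&1, 6, 10&5&4\\
4&1, 7, 17, 15&4&2&1, 12, 40, 44&15&11\\
\hline
\end{tabular}
\caption{The stable Betti numbers $b_i$ and the multiplicities $z_i$ in characteristic zero.}
\end{table}

\end{document}
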